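\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\newcommand{\defn}[1]{\emph{\color{blue}#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[The extremal exponent of convex embeddings]{The extremal exponent of convex embeddings of hypergraphs and of convex subsets of Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g_k(n,d)$ be the largest number of $k$-barycenters of $n$ points of $\RR^d$ that can lie in convex position. Mart\'inez-Sandoval and Padrol showed that it has order $n^k$ for $d>k$, and asked how it grows for $d\le k$.

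We prove that its exponent is $k-(1+o(1))k/d$ as $d$ and $k/(d\log^2d)$ tend to infinity. For fixed $d$ and large $k$, our lower and upper bounds have denominators $d+1$ and $d^{d/(d-1)}\approx d+\log d$. The upper bound available before had a denominator exponential in $d$. The same estimates hold for subsets in convex position of a Minkowski sum of $k$ sets.

For the upper bound, we minimize an entropy functional over distributions on the hyperedges. The minimizer has a spectral gap, and we use it to show that nearby hyperedges have linearly independent normal vectors.
\end{abstract}

\maketitle

\section{Introduction}

Convex embeddings of hypergraphs were defined by Halman, Onn and Rothblum~\cite{HOR}, who came to them from convex combinatorial optimization. Let $(V,E)$ be a $k$-uniform hypergraph. An injective map $f:V\to\RR^d$ is a \defn{convex embedding} if the barycenters of the sets $f(e)$, $e\in E$, are distinct and in \defn{convex position}, meaning that each is a vertex of their convex hull. We write \defn{$g_k(n,d)$} for the largest possible value of $|E|$ when $|V|=n$ and such a map exists.

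Mart\'inez-Sandoval and Padrol~\cite{MSP} found the least dimension in which each complete hypergraph has a convex embedding, and proved that $g_k(n,d)=\Theta(n^k)$ for $d>k$. For $d\le k$ they gave the bound $\Omega(n^{d-1})$ and left the rate of growth open. By Lemma~\ref{lem:sum} below, it is equivalent to estimate \defn{$m_k(n,d)$}, the largest size of a subset in convex position of a Minkowski sum $A_1+\dots+A_k\subset\RR^d$ with all $|A_i|\le n$. The planar case of this question was posed in~\cite{Bilka}.

Our main result determines the exponent, with the asymptotically correct saving over the trivial value $k$, once $k$ exceeds $d$ by a polylogarithmic factor. Logarithms are natural, and we put
\[
\kappa_d:=d^{d/(d-1)}=d+\log d+o(1).
\]

\begin{theorem}\label{thm:main}
Let $k,d\ge2$ be fixed and let $n\to\infty$.
\begin{enumerate}
\item[(i)] We have $g_k(n,d)\ge n^{k-k/(d+1)-o(1)}$.
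\item[(ii)] For every $\varepsilon>0$ there is a constant $C$, depending only on $\varepsilon$, such that if $k\ge Cd\log^2d$ then
\[
g_k(n,d)=O\big(n^{k-(1-\varepsilon)k/\kappa_d}\big).
\]
\end{enumerate}
Both statements also hold for $m_k(n,d)$.
\end{theorem}

Thus the exponent is $k-\Theta(k/d)$ throughout this range, with absolute constants, and it is $k-(1+o(1))k/d$ when $d$ and $k/(d\log^2d)$ both tend to infinity. The closest earlier results are the following.
\begin{itemize}
\item In the plane, $m_2(n,2)=\Theta(n^{4/3})$ by~\cite{EPRS,Bilka}. Koiran, Portier, Tavenas and Thomass\'e~\cite{KPTT} deduced from~\cite{EPRS} the bound $O(n^{2k/3})$ for $k$ summands. This is stronger than (ii), which is therefore new only for $d\ge3$.
\item The same authors obtained $m_k(n,2)=\Omega(n^{k/3})$ by writing a grid as a sum of $k$ grids. This already rules out an exponent independent of $k$, which was asked for in~\cite{MSP}. With the lattice polytopes of B\'ar\'any and Larman~\cite{BL}, their argument gives $\Omega(n^{k-2k/(d+1)})$ in $\RR^d$.
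\item Fox, Kwan and Spink~\cite[Prop.~6.2]{FKS} cover any set in convex position by $2d$ sets that contain no sum of $d$ two-element sets. Grouping the summands into $d$ blocks and using Erd\H os's theorem~\cite{Erdos} gives the upper exponent $k-\lfloor k/d\rfloor/2^{d-1}$. In their Littlewood--Offord setting they also reach the denominator $d+1$, under the hypothesis that any $d$ translates of the set have boundedly many common points. Convex hypersurfaces need not satisfy it when $d\ge3$.
\end{itemize}
Table~\ref{tab} compares these bounds.

\begin{table}[htpb]
\centering
\begin{tabular}{|l|cccccc|}
\hline
$d$ & 3 & 4 & 5 & 6 & 10 & 20\\
\hline
earlier lower bound & 2 & 2.5 & 3 & 3.5 & 5.5 & 10.5\\
Theorem~\ref{thm:main}(i) & 4 & 5 & 6 & 7 & 11 & 21\\
Theorem~\ref{thm:main}(ii) & 5.20 & 6.35 & 7.48 & 8.59 & 12.92 & 23.42\\
earlier upper bound & 12 & 32 & 80 & 192 & 5120 & 10485760\\
\hline
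\end{tabular}
\medskip
\caption{The denominator $\kappa$ when each exponent is written as $k-(1+o(1))k/\kappa$ for $k\to\infty$. The values of $\kappa_d$ are rounded up.}\label{tab}
\end{table}

Part (ii) is a consequence of a more general statement, Theorem~\ref{thm:profile}, which constrains the entropies of the marginals of every distribution on the hyperedges. Its proof has three steps. In Section~\ref{sec:stars} we bound the number of $d$-tuples of nearby hyperedges whose normal vectors are far from linearly dependent. In Section~\ref{sec:subspaces} we prove the result that produces such tuples from a spectral gap. In Section~\ref{sec:profiles} we obtain the gap by minimizing an entropy functional. There is no induction on the dimension, which is where the exponential loss arose before.

Part (i) is proved in Section~\ref{sec:lower}. We do not determine the exact denominator for a fixed $d\ge3$, and (ii) says nothing when $d\le k<Cd\log^2d$. These questions are discussed in Section~\ref{sec:open}.

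\section{Stars with independent normal vectors}\label{sec:stars}

In this section we pass to $k$-partite hypergraphs and extract the only consequence of convexity that the upper bound needs.

\begin{lemma}\label{lem:sum}
For $n\ge k$ we have $m_k(\lfloor n/k\rfloor,d)\le g_k(n,d)\le m_k(n,d)$.
\end{lemma}
\begin{proof}
For the second inequality take $A_i=\frac1kf(V)$ for all $i$. For the first, use the disjoint union of the $A_i$ as vertices, and one representation of each point of the convex subset as a hyperedge. Convex position is an open condition, so a small perturbation makes the vertex map injective.
\end{proof}

\begin{definition}
A \defn{convex system of order $n$} is a nonempty set $E\subseteq[n]^k$ together with maps $a_1,\dots,a_k:[n]\to\RR^d$ such that the points $s(e)=\sum_ia_i(e_i)$, $e\in E$, are distinct and in convex position. A \defn{normal} at $e\in E$ is a unit vector $u(e)$ such that
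\begin{equation}\label{eq:normal}
\langle u(e),s(e)-s(e')\rangle>0\qquad\text{for all }e'\in E\setminus\{e\}.
\end{equation}
\end{definition}

The normals at $e$ form a nonempty open subset of the sphere, and we fix one for each $e$. The largest convex system of order $n$ has $m_k(n,d)$ elements.

For $J\subseteq[k]$, write $e_J$ for the restriction of $e$ to $J$, and $J^c=[k]\setminus J$. A \defn{star} of type $(J_1,\dots,J_{d-1})$ is a tuple $(e^0,\dots,e^{d-1})\in E^d$ such that $e^l$ agrees with $e^0$ outside $J_l$ for each $l\ge1$. It is \defn{$\eta$-broad} if
\[
|\det(u(e^0),\dots,u(e^{d-1}))|\ge\eta.
\]
The name, and the idea of isolating such tuples, come from restriction theory~\cite{BG}.

\begin{lemma}\label{lem:stars}
Let $\eta>0$ and $U=J_1\cup\dots\cup J_{d-1}$. The number of $\eta$-broad stars of type $(J_1,\dots,J_{d-1})$ is at most $c\,n^{|U|+\sum_l|J_l|}$, where $c$ depends only on $d$ and $\eta$.
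\end{lemma}
\begin{proof}
Partition the unit sphere into finitely many cells of diameter at most $\eta/d$. It suffices to show that a broad star is determined by $e^0_U,e^1_{J_1},\dots,e^{d-1}_{J_{d-1}}$ and the cells containing its $d$ normals.

Suppose that two different broad stars $(e^l)$ and $(\tilde e^l)$ share these data. Then $e^l$ and $\tilde e^l$ agree on $U$, while outside $U$ they agree with $e^0$ and $\tilde e^0$ respectively. Hence $w=s(e^l)-s(\tilde e^l)$ does not depend on $l$. It is nonzero because $e^0\ne\tilde e^0$. By~\eqref{eq:normal} we have $\langle u(e^l),w\rangle>0>\langle u(\tilde e^l),w\rangle$, and so
\[
0<\langle u(e^l),w\rangle<\langle u(e^l)-u(\tilde e^l),w\rangle\le\frac\eta d\,|w|.
\]
Replace the vectors $u(e^l)$, one at a time, by their projections onto $w^\perp$. By Hadamard's inequality each replacement changes the determinant by less than $\eta/d$. The final determinant is zero, which contradicts broadness.
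\end{proof}

\begin{example}
Broadness cannot be dropped. Let $k=d-1$ and $a_i(x)=x\mathbf e_i+x^2\mathbf e_d$. Then all of $[n]^k$ is a convex system on a paraboloid, with normals proportional to $(2e_1,\dots,2e_k,-1)$. If $U\ne[k]$, the total number of stars exceeds the bound of the lemma by a factor of order at least $n$, and the normals of each star are linearly dependent.
\end{example}

\section{Decreasing families of random subspaces}\label{sec:subspaces}

To find broad stars, we will study the subspace orthogonal to all the normals that can be reached by changing the coordinates in $J$. Here we prove an abstract statement about such subspaces.

We write $P(V)$ for the orthogonal projection onto $V$, $\preceq$ for the positive semidefinite order, and $\|\cdot\|$ for the Frobenius norm. For a random linear subspace $V$ of $\RR^d$, put
\[
\beta(V):=\sup_{W\ne0}\frac{\EE\dim(V\cap W)}{\dim W},
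\]
where $W$ ranges over deterministic subspaces. The next lemma is a variant of Forster's theorem~\cite{Forster} and of Brascamp--Lieb scaling~\cite{BCCT,GGOW}. We include a proof of the form that we need.

\begin{lemma}\label{lem:scaling}
If $\gamma>\beta(V)$, there is an invertible symmetric matrix $G$ such that $\EE P(GV)\preceq\gamma\,\Id$.
\end{lemma}
\begin{proof}
Let the columns of $B$ be an orthonormal basis of $V$. For positive definite $g$ define
\[
\psi(g)=\EE\log\det(B^TgB)-\gamma\log\det g,
\]
where an empty determinant is $1$. The eigenvalues of $B^TgB$ lie between the extreme eigenvalues of $g$, so $\psi$ is finite and may be differentiated under the expectation.

We first show that $\psi$ attains a minimum among the positive definite $g\preceq\Id$, that is, among the matrices $\exp(-X)$ with $X\succeq0$. Fix such an $X\ne0$ and use an orthonormal eigenbasis, with eigenvalues $x_j$. By the Cauchy--Binet formula,
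\[
\det(B^T\exp(-tX)B)=\sum_Ic_I\exp\Big(-t\sum_{j\in I}x_j\Big),
\]
where $I$ ranges over the bases of the row matroid of $B$ and $c_I>0$. The logarithm of this sum is convex in $t$, with asymptotic slope $-\min_I\sum_{j\in I}x_j$. Let $W_y$ be the span of the eigenvectors with $x_j>y$. The greedy minimum basis has exactly $\dim(V\cap W_y)$ elements with $x_j>y$. By bounded convergence,
\[
\lim_{t\to\infty}\frac{\psi(\exp(-tX))}t=\int_0^\infty\big(\gamma\dim W_y-\EE\dim(V\cap W_y)\big)\,dy\ge(\gamma-\beta(V))\tr X>0.
\]
So the set $\{X\succeq0:\psi(\exp(-X))\le0\}$ is closed, is star-shaped about $0$, and contains no ray from $0$. It is therefore compact, and the minimum exists.

Write a minimizer as $G^2$ with $G$ positive definite. For $Z\succeq0$ and small $t\ge0$, the matrix $G(\Id-tZ)G$ is admissible. The derivative of $\psi$ along this path at $t=0$ is $\tr\big(Z(\gamma\,\Id-\EE P(GV))\big)$. It is nonnegative for all $Z\succeq0$, which proves the lemma.
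\end{proof}

We write \defn{$J\sim t$} for a random subset of $[k]$ that contains each element independently with probability $t$, independently of everything else. The expectation over $J$ alone is denoted by $\EE_t$. For a function $F$ from subsets of $[k]$ to a Euclidean space, let $\partial_iF_J=F_{J\cup\{i\}}-F_{J\setminus\{i\}}$. The Margulis--Russo formula and the Efron--Stein inequality (see~\cite[Ch.~8]{OD}) state that
\begin{equation}\label{eq:cube}
\frac{\mathrm d}{\mathrm dt}\EE_tF_J=\sum_i\EE_t\,\partial_iF_J,\qquad
\EE_t\|F_J-\EE_tF_J\|^2\le\frac14\sum_i\EE_t\|\partial_iF_J\|^2.
\end{equation}

Now consider a probability space with $\sigma$-algebras $\cF_J$, $J\subseteq[k]$, where $\cF_\emptyset$ is the whole $\sigma$-algebra and $\cF_K\subseteq\cF_J$ for $J\subseteq K$. Put $\cD_J(f)=\EE(f-\EE[f\mid\cF_J])^2$. We say that the family has \defn{gap $\lambda$ at density $\tau$} if
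\begin{equation}\label{eq:gap}
\EE_\tau\cD_J(f)\ge\lambda\Var f\qquad\text{for all }f\in L^2.
\end{equation}
Since $\cD_J(f)$ increases with $J$, the same then holds at all larger densities.

\begin{proposition}\label{prop:kernel}
Assume~\eqref{eq:gap} with $0<\lambda\le1$, and let $0<\delta\le1-\tau$ and $d\ge2$. Let $V_J$ be $\cF_J$-measurable random subspaces of $\RR^d$ such that $V_K\subseteq V_J$ for $J\subseteq K$ and $\beta(V_\emptyset)\le1-1/d$. Put
\[
V_J^r:=\bigcap_{S\subseteq[k],\ |S|\le r}V_{J\cup S}.
\]
Then there is an integer $R\le C(\lambda,\delta)\log^2d$ such that, for $J\sim\tau+\delta$, we have $V_J^R=0$ with probability at least $1-\delta$.
\end{proposition}

Applying a spectral gap to projection matrices in order to control dimensions is an idea of Lubotzky and Zelmanov~\cite{LZ}. The trade-off below between adding a few chosen coordinates and raising the density is modeled on Margulis's threshold theorem~\cite{Margulis}.

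\begin{proof}
The subspace $V^r_J$ is $\cF_J$-measurable and satisfies
\begin{equation}\label{eq:nested}
V_J^{r+1}\subseteq V_{J\cup\{i\}}^r\subseteq V_J^r.
\end{equation}
Let $\beta(t,r)$ be the value of $\beta(V_J^r)$ for $J\sim t$. We claim that, if $\tau\le t<t+h\le1$ and $L$ is an integer with $\lambda hL\ge1$, then
\begin{equation}\label{eq:step}
\beta(t+h,r+L)\le\tfrac12\big(\beta(t,r)+\beta(t,r)^2\big).
\end{equation}

Let $\gamma>\beta(t,r)$. Applying one invertible linear map to all the subspaces changes neither the hypotheses nor the values of $\beta$. By Lemma~\ref{lem:scaling} we may thus assume that $\EE\,\EE_tP(V_J^r)\preceq\gamma\,\Id$. Fix a subspace $W$ of dimension $q\ge1$ and define
\[
b=\frac1q\,\EE\,\EE_{t+h}\dim(W\cap V_J^{r+L}),\qquad
F_J=\frac1L\sum_{j=0}^{L-1}P(W\cap V_J^{r+j}).
\]
For $x\in[t,t+h]$, let $\bar F=\EE_xF_J$, which is still a random matrix, and let $a(x)=\EE\tr\bar F$.

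By~\eqref{eq:nested} and telescoping, $0\preceq-\partial_iF_J\preceq\Id/L$. Hence $\|\partial_iF_J\|^2\le-\tr(\partial_iF_J)/L$, and~\eqref{eq:cube} gives
\[
\EE\,\EE_x\|F_J-\bar F\|^2\le-\frac{a'(x)}{4L}.
\]
Next apply the gap at density $x$ to the entries of $\bar F$. Since $F_J$ is $\cF_J$-measurable and conditional expectation is an orthogonal projection,
\[
\lambda\,\EE\|\bar F-\EE\bar F\|^2\le\EE\,\EE_x\|\bar F-F_J\|^2.
\]
Adding the two variances, we get
\begin{equation}\label{eq:variance}
\EE\,\EE_x\|F_J\|^2-\|\EE\bar F\|^2\le-\Big(1+\frac1\lambda\Big)\frac{a'(x)}{4L}\le-h\,a'(x).
\end{equation}

On the other hand, $P(W\cap V_J^{r+L})\preceq F_J\preceq P(V_J^r)$. The first inequality and $x\le t+h$ give $\EE\,\EE_x\|F_J\|^2\ge qb$ and $a(x)\ge qb$. The second and $x\ge t$ give $\EE\bar F\preceq\gamma\,\Id$. As $\EE\bar F$ is positive semidefinite with range in $W$, it follows that $\|\EE\bar F\|^2\le q\gamma^2$ and $a(x)\le q\gamma$. Integrating~\eqref{eq:variance} over $[t,t+h]$ now yields $b-\gamma^2\le\gamma-b$. Since $W$ and $\gamma$ were arbitrary, this proves~\eqref{eq:step}.

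The increasing map $\beta\mapsto(\beta+\beta^2)/2$ multiplies the ratio $\beta/(1-\beta)$ by $(1+\beta)/(2+\beta)\le2/3$. For $\beta(\tau,0)$ this ratio is at most $d-1$. Apply~\eqref{eq:step} $T$ times, with
\[
T=\lceil3\log(d^2/\delta)\rceil,\qquad h=\delta/T,\qquad L=\lceil T/(\lambda\delta)\rceil,
\]
and set $R=TL$. For $J\sim\tau+\delta$, the expected dimension of $V_J^R$ is at most $d\,\beta(\tau+\delta,R)\le d^2(2/3)^T\le\delta$.
\end{proof}

\section{Entropy profiles of convex systems}\label{sec:profiles}

In this section we prove Theorem~\ref{thm:main}(ii). Let $e$ be a random element, with law $\mu$, of a convex system of order $n\ge2$, and let $H$ denote Shannon entropy. The \defn{profile} of $\mu$ is the set function
\[
\Phi_\mu(J):=|J|-\frac{H(e\mid e_{J^c})}{\log n},\qquad J\subseteq[k].
\]
We have $\Phi_\mu(\emptyset)=0$, and
\[
\partial_i\Phi_\mu(J)=1-\frac{H(e_i\mid e_{(J\cup\{i\})^c})}{\log n}
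\]
lies in $[0,1]$ and does not increase as $J$ grows.

For given $k$ and $d$, let \defn{$\cP$} be the set of all limits of profiles along sequences of convex systems whose orders tend to infinity. It is nonempty and compact, and its elements inherit the properties above. To $\Phi\in\cP$ we associate
\[
\varphi(t):=\frac1k\,\EE_t\Phi(J),\qquad 0\le t\le 1.
\]
By~\eqref{eq:cube}, this function is nondecreasing and concave, with $\varphi(0)=0$. The uniform distribution on $E$ has $\Phi_\mu([k])=k-\log_n|E|$, so
\begin{equation}\label{eq:exponent}
\limsup_{n\to\infty}\log_nm_k(n,d)\le k\Big(1-\min_{\Phi\in\cP}\varphi(1)\Big).
\end{equation}

\begin{theorem}\label{thm:profile}
For $0\le\sigma<\tau<1$ and $\varepsilon>0$ there is $C=C(\sigma,\tau,\varepsilon)$ with the following property. If $d\ge2$ and $k\ge Cd\log^2d$, then every $\Phi\in\cP$ satisfies
\[
\Psi(\Phi):=d\,\varphi(\tau)+(1-\tau)\,\frac{\varphi(\tau)-\varphi(\sigma)}{\tau-\sigma}\ge(1-\varepsilon)(1-\tau).
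\]
\end{theorem}

Fix $\sigma$, $\tau$ and $0<\delta<1-\tau$. Consider the linear functional on set functions
\[
\cL(\Phi)=\Psi(\Phi)-\delta d\tau\,\varphi(1)+\frac1k\sum_Jc_J\Phi(J),\qquad\text{where }\sum_J|c_J|\le\delta\tau.
\]
We choose the $c_J$ so that $\cL$ has a \emph{unique} minimizer $\Phi^*$ on $\cP$. Almost every choice works: the minimum value is a concave function of $(c_J)$, hence differentiable almost everywhere, and wherever it is differentiable its gradient determines the minimizer. Concavity of $\varphi$ gives $d\tau\varphi(1)\le d\varphi(\tau)\le\Psi(\Phi)$, so that $(1-\delta)\Psi-\delta\le\cL\le\Psi+\delta$ on $\cP$. Therefore
\begin{equation}\label{eq:reduce}
\Psi(\Phi)\ge(1-\delta)\Psi(\Phi^*)-2\delta\qquad\text{for all }\Phi\in\cP.
\end{equation}

The next lemma follows the principle, familiar from the work of Koml\'os and Szemer\'edi~\cite{KS}, that an optimizer of a suitable density expands.

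\begin{lemma}\label{lem:minimizer}
There is a sequence of distributions $\mu$ on convex systems of orders $n\to\infty$ with the following properties.
\begin{enumerate}
\item[(a)] The $\sigma$-algebras generated by the $e_{J^c}$ have gap $\lambda:=\delta\tau(\tau-\sigma)/3$ at density $\tau$.
\item[(b)] For each $J$ and each $\xi>0$, with probability tending to $1$,
\[
\mu(e\mid e_{J^c})\le n^{\Phi^*(J)-|J|+\xi}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take convex systems carrying distributions whose profiles tend to $\Phi^*$. On each of them, let $\mu$ minimize $\cL(\Phi_\mu)$ among all distributions. Every limit point of the new profiles minimizes $\cL$ on $\cP$, so $\Phi_\mu\to\Phi^*$.

(a) Let $\EE f=0$, and consider the distributions $(1+xf)\mu$ for small $|x|$. The second derivative of $H(e_{J^c})$ at $x=0$ is $-\EE\big(\EE[f\mid e_{J^c}]^2\big)$. Hence the second derivative of the profile at $J$ is $\cD_J(f)/\log n$. The second derivative of $\cL$ is nonnegative by minimality, and $0\le\cD_J(f)\le\cD_{[k]}(f)=\Var f$. Thus
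\[
\Big(d+\frac1{\tau-\sigma}\Big)\EE_\tau\cD_J(f)\ge\delta\tau(d-1)\Var f.
\]
The coefficient on the left is at most $(d+1)/(\tau-\sigma)$, and $(d-1)/(d+1)\ge1/3$.

(b) Let $B$ be the set of $e$ for which the inequality fails, and suppose that $\mu(B)$ is bounded away from zero along a subsequence. At most $n^{|J|-\Phi^*(J)-\xi}$ elements of $B$ share any given value of $e_{J^c}$. So the conditional distribution $\mu|B$ satisfies
\begin{equation}\label{eq:B}
\Phi_{\mu|B}(J)\ge\Phi^*(J)+\xi.
\end{equation}
Conditioning on the indicator of $B$ changes each entropy by at most $\log2$. Hence
\[
\Phi_\mu=\mu(B)\,\Phi_{\mu|B}+\mu(B^c)\,\Phi_{\mu|B^c}+O(1/\log n),
\]
where the second term is omitted if $\mu(B)=1$. Since $\cL(\Phi_{\mu|B^c})\ge\cL(\Phi_\mu)$, we get $\cL(\Phi_{\mu|B})\le\cL(\Phi_\mu)+o(1)$. By uniqueness of the minimizer, $\Phi_{\mu|B}\to\Phi^*$. This contradicts~\eqref{eq:B}.
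\end{proof}

Let $R\le C(\lambda,\delta)\log^2d$ be the integer chosen in the proof of Proposition~\ref{prop:kernel}.

\begin{proposition}\label{prop:key}
With probability at least $1-\delta$, a set $J\sim\tau+\delta$ satisfies
\begin{equation}\label{eq:key}
k-|J|-2dR\le\Phi^*([k])+(d-1)\Phi^*(J).
\end{equation}
\end{proposition}
\begin{proof}
This is trivial if $\Phi^*([k])=k$, so assume that $\Phi^*([k])<k$. We use the sequence from Lemma~\ref{lem:minimizer}.

\emph{Choice of normals.} By (b) for $J=[k]$, the largest atom of $\mu$ tends to zero, and we may assume that it is at most $1/d$. Choose normals so that any $d$ of them are linearly independent. A subspace of dimension $q<d$ then contains $u=u(e)$ with probability at most $q/d$, so $\beta(\RR u)=1/d$. Take $G$ from Lemma~\ref{lem:scaling} with $\gamma=1/d+1/n$. Replacing $u$ by $Gu/|Gu|$ and each $a_i$ by $G^{-1}a_i$ preserves~\eqref{eq:normal}. Now $\EE uu^T\preceq(1/d+1/n)\Id$. This matrix has trace $1$, so it tends to $\Id/d$.

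\emph{Passage to a limit.} Put $M_J=\EE[uu^T\mid e_{J^c}]$ and $Y_J=(M_K)_{K\supseteq J}$. The tuple $Y_\emptyset$ takes values in a fixed compact space, that of tuples of positive semidefinite matrices of trace $1$. Pass to a subsequence along which its law converges weakly. Since $Y_J$ is a function of $e_{J^c}$, for all continuous real functions $f$ and $f_J$ we have
\begin{align*}
\EE_\tau\EE\big(f(Y_\emptyset)-f_J(Y_J)\big)^2&\ge\lambda\Var f(Y_\emptyset),\\
\EE\big[(M_J-M_K)f_K(Y_K)\big]&=0\qquad(J\subseteq K).
\end{align*}
Both relations pass to the limit law, and then extend to $L^2$ functions by density.

On the limit space, let $\cF_J$ be generated by $Y_J$ and let $V_J=\ker M_J$. The first relation gives~\eqref{eq:gap}. The second gives $\EE\tr(P(V_K)M_J)=0$ for $J\subseteq K$, whence $V_K\subseteq V_J$ almost surely. In the limit, $M_\emptyset$ is a rank one projection $uu^T$ with mean $\Id/d$. If $\dim W=q$, then
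\[
\EE\dim(V_\emptyset\cap W)=q-\Pr[u\not\perp W]\le q-\EE\tr(P(W)M_\emptyset)=q-\frac qd.
\]
Hence Proposition~\ref{prop:kernel} applies. Call a set $J$ \emph{good} if $V_J^R=0$ with positive probability. Then $J\sim\tau+\delta$ is good with probability at least $1-\delta$. It remains to prove~\eqref{eq:key} for a fixed good $J$.

\emph{Finding broad stars.} When $V_J^R=0$, the ranges of the matrices $M_{J\cup S}$ with $|S|\le R$ span $\RR^d$, so $u$ extends to a basis by vectors from these ranges. There are finitely many choices of the sets $S$. So there are fixed sets $J_l=J\cup S_l$ with $|S_l|\le R$, for $1\le l\le d-1$, such that with positive probability there is a basis $u,x_1,\dots,x_{d-1}$ with $x_l$ in the range of $M_{J_l}$.

Let $D$ be the mixed discriminant, normalized as the multilinear form on symmetric matrices with
\[
D(x_0x_0^T,\dots,x_{d-1}x_{d-1}^T)=\det(x_0,\dots,x_{d-1})^2.
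\]
It is nonnegative and monotone on positive semidefinite arguments. If $x$ is in the range of $M\succeq0$, then $M$ dominates a positive multiple of $xx^T$. Therefore $\EE D(M_\emptyset,M_{J_1},\dots,M_{J_{d-1}})>0$ in the limit. By continuity, there is $0<\eta<1$ such that this expectation is at least $2\eta$ for all late terms of the sequence.

For such a term, draw $e^0$ from $\mu$. Given $e^0$, draw $e^1,\dots,e^{d-1}$ independently, taking $e^l$ from $\mu$ conditioned to agree with $e^0$ outside $J_l$. This is a random star of type $(J_1,\dots,J_{d-1})$, and by multilinearity
\[
\EE\det(u(e^0),\dots,u(e^{d-1}))^2=\EE D(M_\emptyset,M_{J_1},\dots,M_{J_{d-1}})\ge2\eta.
\]
The determinant is at most $1$ in absolute value, so the star is $\eta$-broad with probability at least $\eta$.

\emph{Counting.} A particular star is drawn with probability $\mu(e^0)\prod_{l\ge1}\mu(e^l\mid e^l_{J_l^c})$. Each $e^l$ has law $\mu$. By (b), outside an event of probability $o(1)$, this product is at most
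\[
n^{\Phi^*([k])-k+\sum_l(\Phi^*(J_l)-|J_l|)+d\xi}.
\]
With $U=\bigcup_lJ_l$, Lemma~\ref{lem:stars} gives
\[
\eta-o(1)\le c\,n^{|U|-k+\Phi^*([k])+\sum_l\Phi^*(J_l)+d\xi}.
\]
Letting $n\to\infty$ and then $\xi\to0$, we obtain $k-|U|\le\Phi^*([k])+\sum_l\Phi^*(J_l)$. Finally, $|U|\le|J|+dR$ and $\Phi^*(J_l)\le\Phi^*(J)+R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Suppose that $k\ge2dR/\delta$. When~\eqref{eq:key} fails, it fails by at most $k$. Averaging it over $J\sim\tau+\delta$ therefore gives
\[
1-\tau-3\delta\le\varphi^*(1)+(d-1)\varphi^*(\tau+\delta).
\]
By concavity,
\[
\varphi^*(1)\le\varphi^*(\tau)+(1-\tau)\frac{\varphi^*(\tau)-\varphi^*(\sigma)}{\tau-\sigma},\qquad
\varphi^*(\tau+\delta)\le\Big(1+\frac\delta\tau\Big)\varphi^*(\tau).
\]
Hence $\Psi(\Phi^*)\ge(1-\tau-3\delta)/(1+\delta/\tau)$. By~\eqref{eq:reduce}, the theorem follows once $\delta$ is small in terms of $\tau$ and $\varepsilon$. Neither $\delta$ nor $\lambda$ depends on $k$ or $d$, so our assumption on $k$ holds when $k\ge C(\sigma,\tau,\varepsilon)\,d\log^2d$.
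\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $0<\varepsilon<1/3$. By Lemma~\ref{lem:sum} and~\eqref{eq:exponent}, and after rescaling $\varepsilon$, it suffices to show that $\varphi(1)\ge(1-3\varepsilon)/\kappa_d$ for all $\Phi\in\cP$ when $k\ge C(\varepsilon)d\log^2d$.

If $d\ge\varepsilon^{-2}$, apply Theorem~\ref{thm:profile} with $\sigma=0$ and $\tau=\varepsilon$. It gives
\[
\varphi(1)\ge\varphi(\varepsilon)\ge\frac{(1-\varepsilon)^2}{d+1/\varepsilon}\ge\frac{1-3\varepsilon}d\ge\frac{1-3\varepsilon}{\kappa_d}.
\]

Only finitely many dimensions remain, so $C$ may now depend on $d$ as well. Put
\[
y(t)=\frac{(1-t)-(1-t)^d}{d-1},\qquad t_0=1-d^{-1/(d-1)}.
\]
Then $y(0)=0$ and $y(t_0)=1/\kappa_d$. On $[0,1]$ we have $|y''|\le d$ and
\[
d\,y(t)+(1-t)y'(t)=1-t.
\]
Divide $[0,t_0]$ into intervals $[\tau-h,\tau]$ of equal length $h\le\varepsilon/d$. On each of them,
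\[
d\,y(\tau)+(1-\tau)\frac{y(\tau)-y(\tau-h)}h\le(1+\varepsilon)(1-\tau).
\]
Take $C$ large enough that Theorem~\ref{thm:profile} applies to all these intervals. Since $(1-2\varepsilon)(1+\varepsilon)\le1-\varepsilon$, the function $z=\varphi-(1-2\varepsilon)y$ satisfies
\[
\Big(d+\frac{1-\tau}h\Big)z(\tau)\ge\frac{1-\tau}h\,z(\tau-h).
\]
Starting from $z(0)=0$, we get $z(t_0)\ge0$. Thus $\varphi(1)\ge\varphi(t_0)\ge(1-2\varepsilon)/\kappa_d$.
\end{proof}

\section{Sums of logarithms in convex position}\label{sec:lower}

We now turn to the lower bound. Taking logarithms turns products into sums and a hyperplane into a strictly convex hypersurface. This device is familiar from sum-product theory~\cite{ENR}. We use two published results.
\begin{itemize}
\item For fixed $\varepsilon>0$, there are $\Omega(N)$ integers in $[N]$ with no prime factor larger than $N^\varepsilon$ (Dickman~\cite{Dickman}).
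\item Let $r\ge3$ be fixed, and let $B_1,\dots,B_r$ be subsets of an abelian group of order $Q$. If $b_1+\dots+b_r=0$ has $o(Q^{r-1})$ solutions with $b_i\in B_i$, then all solutions can be destroyed by deleting $o(Q)$ elements from each $B_i$ (Green~\cite[Thm.~1.5]{Green}).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $\varepsilon>0$, and let $Y$ be the set of integers in $[N]$ with no prime factor larger than $N^\varepsilon$. The equation
\begin{equation}\label{eq:mean}
y_1+\dots+y_d=d\,y_0
\end{equation}
has $\Omega(N^d)$ solutions in $Y$. To see this, apply Green's theorem in $\mathbb Z/(dN+1)\mathbb Z$ to $d$ copies of $Y$ and the set $\{-dy:y\in Y\}$. Every solution in this group is a solution over the integers. There are $\Omega(N)$ constant solutions, and each deletion destroys at most one of them.

At most $\sum_{q>q_0}(N/q)^d\le N^d/q_0$ solutions have greatest common divisor larger than $q_0$. For a large constant $q_0$, discarding these leaves $\Omega(N^d)$ solutions, of which at most $q_0$ are proportional to any given one. So the solutions of~\eqref{eq:mean} give $\Omega(N^d)$ distinct points
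\[
\ell(y)=\big(\log(y_1/y_0),\dots,\log(y_d/y_0)\big).
\]
They lie on a level set of the strictly convex function $\sum_l\exp(z_l)$, and hence are in convex position.

Every element of $Y$ is a product of $k$ positive integers of size at most $N^{1/k+\varepsilon}$. Indeed, start with $k$ factors equal to $1$, and multiply each prime in turn into a currently smallest factor, which is at most $N^{1/k}$. Consequently all our points lie in the $k$-fold sum $A+\dots+A$, where
\[
A=\big\{\ell(x):x\in\mathbb Z^{d+1},\ 1\le x_l\le N^{1/k+\varepsilon}\text{ for all }l\big\}.
\]
Choose the largest $N$ with $N^{(d+1)(1/k+\varepsilon)}\le n$. Then $|A|\le n$, and
\[
m_k(n,d)=\Omega\Big(n^{\frac{kd}{(d+1)(1+k\varepsilon)}}\Big).
\]
As $\varepsilon$ was arbitrary, the claim follows for $m_k(n,d)$, and for $g_k(n,d)$ by Lemma~\ref{lem:sum}.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

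\subsubsection*{The exact exponent:}
We conjecture that $g_k(n,d)=n^{kd/(d+1)+o(1)}$ for all $k\ge d+1$. Theorem~\ref{thm:profile} gives this value asymptotically for systems that resemble designs. Suppose that $|E|=n^{p-o(1)}$ and that any $p$ coordinates determine an element of $E$. The limiting profile of the uniform distribution is then $\min\{|J|,k-p\}$. Taking $\sigma$ and $\tau$ slightly larger than $1-p/k$ yields $p\le(d/(d+1)+o(1))k$ for fixed $d$ and $k\to\infty$. The difference between $d+1$ and $\kappa_d$ comes from profiles whose slope decreases gradually, and we do not know whether extremal convex systems can have such profiles.

\subsubsection*{Uniformity close to the dimension:}
The factor $\log^2d$ enters only through Proposition~\ref{prop:kernel}. Is there an absolute constant $c>0$ such that $m_d(n,d)=O(n^{d-c})$ for all $d\ge2$? By grouping summands, this would give the exponent $k-\Theta(k/d)$ for every $k\ge d$.

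\subsubsection*{Newton polytopes and effective bounds:}
Consider a sum of $r$ products of $k$ polynomials in $d$ variables, each with at most $n$ monomials. The vertices of its Newton polytope lie in $r$ Minkowski sums, so there are at most $r\,m_k(n,d)$ of them. Theorem~\ref{thm:main}(ii) thus gives a multivariate counterpart of the bound in~\cite{KPTT}. Our compactness argument gives no explicit constant in the $O(\cdot)$, and one would be needed to let $k$ grow with $n$.

\end{document}
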